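\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\Fol}{\text{\rm F\o l}}
\newcommand{\df}{{\rm def}}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathbb L}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\begin{document}

\title[The two notions of uniform non-amenability]{The two notions of uniform non-amenability are not equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group is uniformly non-amenable if its F\o lner constants are bounded away from zero over all finite generating sets. We prove that this property is strictly weaker than the one introduced by Shalom, which asks the same of the Kazhdan constants of the regular representation. Whether the two are equivalent was an open problem. Our counterexample is a $4$-generated acylindrically hyperbolic group. Although it is uniformly non-amenable, for all $k$ and $r$ it has a finite generating set in which any $k$ elements of length at most $r$ generate an amenable subgroup.
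\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $X$, and let $\lambda$ be its left regular representation. The \emph{F\o lner constant} of $G$ and the \emph{Kazhdan constant} of $\lambda$ are
$$
\Fol(G,X)=\inf_A\frac{|\partial_XA|}{|A|},\qquad
\kappa(G,X)=\inf_{\|v\|=1}\ \max_{x\in X}\|\lambda(x)v-v\|.
$$
Here $A$ ranges over the non-empty finite subsets of $G$, the vector $v$ lies in $\ell^2(G)$, and $\partial_XA$ consists of all $a\in A$ with $aX^{\pm1}\not\subseteq A$. Each of these numbers vanishes exactly when $G$ is amenable, so each leads to a uniform version of non-amenability. Following Shalom \cite{Sh}, one says that $\lambda$ is \emph{uniformly isolated from the trivial representation} if $\inf_X\kappa(G,X)>0$, the infimum being taken over all finite generating sets. Following Arzhantseva, Burillo, Lustig, Reeves, Short and Ventura \cite{A}, one calls $G$ \emph{uniformly non-amenable} if $\inf_X\Fol(G,X)>0$.

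Both properties hold for non-elementary hyperbolic groups \cite{Kou,A}, non-amenable linear groups \cite{BG}, and non-cyclic free Burnside groups of large odd exponent \cite{Osi07}. Both fail for some non-amenable Baumslag--Solitar groups \cite{Osi02,A}. Minasyan and Osin \cite{MO} showed that both can fail for an acylindrically hyperbolic group, and Sauer and Schesler \cite{SS} recently found such a group that does not even have uniform exponential growth.

The standard inequalities
$$
\tfrac12\kappa(G,X)^2\le \Fol(G,X)\le 2|X|\,\kappa(G,X)
$$
show that Shalom's property implies uniform non-amenability. They say nothing about the converse, because $|X|$ is unbounded. The converse is recorded as an open problem in the introduction of \cite{MO}. We prove that it is false, even for acylindrically hyperbolic groups.

\begin{thm}\label{main}
There exist an acylindrically hyperbolic group $G$ and a constant $c>0$ with the following properties.
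\begin{enumerate}
\item[(a)] $\Fol(G,X)\ge c$ for every finite generating set $X$ of $G$.
\item[(b)] For every $n\ge2$, the group $G$ has a generating set $X_n$ of at most $n+2$ elements such that $\kappa(G,X_n)\le\sqrt{2/n}$.
\end{enumerate}
Thus $G$ is uniformly non-amenable, but its regular representation is not uniformly isolated from the trivial representation.
\end{thm}

The usual way to prove uniform non-amenability is to find, for every generating set, a pair of short words generating a free, or at least a uniformly non-amenable, subgroup. The first corollary says that no such argument applies to $G$. It should be compared with \cite[Corollary 1.4]{MO}, where the balls of suitable generating sets consist of torsion elements but the group is not uniformly non-amenable.

\begin{cor}\label{cor1}
There is a uniformly non-amenable, acylindrically hyperbolic group $G$ with the following property. For all $k,r\in\N$ there is a finite generating set of $G$ in which any $k$ elements of length at most $r$ generate an amenable subgroup.
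\end{cor}

Uniform non-amenability gives no uniform control on random walks either, even if one may choose the weights of the generators.

\begin{cor}\label{cor2}
There is a uniformly non-amenable group $G$ with the following property. For every $\eta>0$ there is a finite generating set $X$ such that every symmetric probability measure on $X^{\pm1}$ has spectral radius at least $1-\eta$.
\end{cor}

The group we construct maps onto the integer Heisenberg group and has torsion. We do not obtain a finitely presented example.

Part (b) of the theorem comes from a simple observation. Suppose that a generating set contains $n$ elements, the removal of any one of which leaves a set generating an amenable subgroup. Add up F\o lner vectors of these $n$ subgroups. Each generator moves at most one summand appreciably, so the sum is almost invariant. However, \emph{every} summand is moved by some generator, so no set with small boundary arises in this way. Generating sets of this kind were used in \cite{Aetal} to obtain fixed point properties.

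The difficulty is to have such generating sets for all $n$ while controlling all other generating sets. We build $G$ from locally finite groups by a form of graphical small cancellation in which pieces may be entire cosets. The locally finite groups come from Otto's construction of highly acyclic groups \cite{Ott}, which we adapt to infinite alphabets. The resulting geometry is close to that of the systolic simplices of groups of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}.

The main new step is the lower bound on F\o lner constants. We show that a set with small boundary yields a measure on a hyperbolic graph that either has a center or is spread along a line. In the first case we concentrate the measure on a set meeting each orbit at most once, which is incompatible with small boundary. The second case is excluded by the Heisenberg quotient.

Section 2 contains notation and two elementary lemmas. The small cancellation theory is developed in Section 3, and the dichotomy for measures is proved in Section 4. We construct $G$ in Section 5 and prove the results stated above in Section 6.

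\section{Preliminaries}

Given a set $\Omega$ of \emph{letters}, let $F=F(\Omega)$ be the free product of groups of order $2$ indexed by $\Omega$. Its Cayley graph, with one unoriented edge $\{g,gx\}$ for each $g\in F$ and $x\in\Omega$, is a tree. For $\alpha\subseteq\Omega$, let $\rho_\alpha\colon F\to F(\alpha)$ be the retraction that kills the letters outside $\alpha$. A word is \emph{simple} if no letter occurs in it twice.

A \emph{labelled graph} is a graph without loops whose edges are labelled by letters, so that the edges at each vertex have distinct labels. The group $F$ acts on its vertices on the right: a letter $x$ interchanges the endpoints of each $x$-edge and fixes all other vertices.

We write $(a|b)_o=\frac12(d(a,o)+d(b,o)-d(a,b))$. For an integer $\delta\ge1$, a connected graph is \emph{$\delta$-hyperbolic} if
$$(a|b)_o\ge\min\{(a|z)_o,(z|b)_o\}-\delta$$
for all vertices $a,b,z,o$. A \emph{median} of three vertices is a vertex at which their three Gromov products are at most $2\delta$; medians always exist. If the three products at $o$ are at most $L$, then every median is within $L+6\delta$ of $o$.

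Let a group act on a hyperbolic graph. A loxodromic element $a$ is \emph{WPD} if for every vertex $z$ and every $K>0$ there is $m$ such that only finitely many elements move both $z$ and $a^mz$ by at most $K$. We use the following part of \cite[Theorem 1.2]{Osi16}.

\begin{thm}\label{wpd}
A group that is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element is acylindrically hyperbolic.
\end{thm}

All measures below are finitely supported, and we identify them with non-negative functions. For probability measures we put $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$.

Let $Y$ be a finite symmetric subset of a group $G$, with $1\in Y$. For a measure $w$ on a left $G$-set $Z$ define
$$
w^Y(z)=\max_{y\in Y}w(yz),\qquad \df(w)=\sum_{z\in Z}\big(w^Y(z)-w(z)\big).
$$
The uniform probability measure $\mu$ on a finite set $A\subseteq G$ has $\df(\mu)=|YA|/|A|-1$.

\begin{lem}\label{defect}
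\begin{enumerate}
\item[(a)] Let $\Psi$ be an equivariant map from $Z$ to the set of measures of mass at most $1$ on a $G$-set $Z'$, and let $\Psi w=\sum_z w(z)\Psi(z)$. Then $\df(\Psi w)\le\df(w)$.
\item[(b)] If $\mu$ is a probability measure, then $\|y\mu-\mu\|\le\df(\mu)$ for $y\in Y$. The product measure on $Z^k$ satisfies $1+\df(\mu^{\otimes k})\le(1+\df(\mu))^k$.
\item[(c)] If all $\langle Y\rangle$-orbits in $Z$ are infinite and $C\subseteq Z$ meets each of them at most once, then $\df(w)\ge w(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Equivariance gives $(\Psi w)^Y\le\Psi(w^Y)$, and the mass of $\Psi(w^Y-w)$ is at most $\df(w)$. This proves (a). Part (b) follows from $y\mu\le\mu^Y$ and $(\mu^{\otimes k})^Y\le(\mu^Y)^{\otimes k}$.

For (c), let $O$ be an orbit and $0\le t<\max_Ow$. The set $B=O\cap\{w>t\}$ is finite and non-empty, so $YB=O\cap\{w^Y>t\}$ is strictly larger. Integrating over $t$, we see that $O$ contributes at least $\max_Ow$ to $\df(w)$.
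\end{proof}

The next lemma is a weighted form of a theorem of Gy\'arf\'as, Hubenko and Solymosi \cite{GHS}. We write $u\sim v$ if the vertices $u,v$ are equal or adjacent.

\begin{lem}\label{clique}
Let $w$ be a measure of mass at most $1$ on the vertices of a graph with no induced cycle of length $4$. If $(w\otimes w)\{(u,v)\mid u\sim v\}\ge\beta>0$, then some clique $C$ has $w(C)\ge\beta^3/50$.
\end{lem}

\begin{proof}
Starting from the support of $w$, repeatedly delete a vertex $v$ whose closed neighborhood among the remaining vertices has measure less than $\beta/2$. Each deletion removes a set of related pairs of measure less than $\beta w(v)$. So we stop at a non-empty set $U$ in which all closed neighborhoods have measure at least $\beta/2$.

Let $\omega$ be the largest measure of a clique, and let $k=\lceil4/\beta\rceil\le5/\beta$. The common neighbors of two unrelated vertices form a clique. If $U$ contains $k$ pairwise unrelated vertices, inclusion--exclusion gives $1\ge2-\binom k2\omega$, so $\omega\ge2/k^2$.

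Otherwise let $I\subseteq U$ be a set of pairwise unrelated vertices of maximal size. Every vertex of $U$ is related to an element of $I$. By maximality, the vertices of $U$ related to a given element of $I$ and to no other form a clique. Hence $U$ is covered by at most $k^2$ cliques, and $\omega\ge\beta/(2k^2)$.
\end{proof}

\section{Small cancellation with large pieces}

We first construct a locally finite group in which every relation consisting of few pieces comes from a relation in $F$. For finite alphabets such groups are due to Otto \cite{Ott}. We need one group for an infinite alphabet, together with its symmetries and retractions, so we give the proof, following his idea of unfolding chains of cosets.

\begin{prop}\label{acyclic}
For every $\ell\in\N$ there is a normal subgroup $K$ of $F$ with the following properties.
\begin{enumerate}
\item[(a)] The group $\LL=F/K$ is locally finite, and no letter lies in $K$.
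\item[(b)] $K$ is invariant under all permutations of $\Omega$, and $\rho_\alpha(K)\subseteq K$ for all $\alpha\subseteq \Omega$.
\item[(c)] Let $m\le\ell$, let $\alpha_l\subseteq\Omega$ and $W_l\in F(\alpha_l)$ for $1\le l\le m$, and suppose that $W_1\cdots W_m\in K$. Then there are $\widetilde W_l\in F(\alpha_l)\cap W_lK$ such that $\widetilde W_1\cdots\widetilde W_m=1$ in $F$.
\end{enumerate}
\end{prop}

\begin{proof}
For finite $\alpha\subseteq\Omega$ we define, by induction on $|\alpha|$, a finite index normal subgroup $K_\alpha$ of $F(\alpha)$ such that
\begin{equation}\label{compat}
K_\beta\subseteq K_\alpha\quad\text{and}\quad\rho_\beta(K_\alpha)\subseteq K_\beta\qquad\text{for all }\beta\subseteq\alpha.
\end{equation}
Put $\LL(\alpha)=F(\alpha)/K_\alpha$. By \eqref{compat}, $\LL(\beta)$ is a retract of $\LL(\alpha)$, and $\LL(\beta)\cap\LL(\beta')=\LL(\beta\cap\beta')$ for $\beta,\beta'\subseteq\alpha$. For $|\alpha|\le1$ let $K_\alpha=\{1\}$.

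Let $|\alpha|\ge2$. Take $m\le\ell$, proper subsets $\beta_1,\dots,\beta_m$ of $\alpha$, and elements $g_l\in\LL(\beta_l)$. Let $C_l$ be the Cayley graph of $\LL(\beta_l)$ with respect to $\beta_l$. Its \emph{entrance} is $\LL(\beta_{l-1}\cap\beta_l)$, for $l>1$, and its \emph{exit} is $g_l\LL(\beta_l\cap\beta_{l+1})$, for $l<m$. Assume that the entrance and the exit of $C_l$ are disjoint whenever $1<l<m$. Glue the exit of $C_l$ to the entrance of $C_{l+1}$ by $g_lh\mapsto h$, identifying also the corresponding edges labelled by $\beta_l\cap\beta_{l+1}$. Each vertex lies in at most two of the $C_l$, and these are consecutive. So the result is a labelled graph, which we call a \emph{necklace} over $\alpha$. There are finitely many necklaces over $\alpha$, and they are finite. Let $K_\alpha$ be the kernel of the action of $F(\alpha)$ on all of them.

Let $\beta\subsetneq\alpha$. The Cayley graph of $\LL(\beta)$ is a necklace over $\alpha$, which gives the second inclusion in \eqref{compat}. For the first, let $Q$ be a component of the subgraph of a necklace formed by all its vertices and the edges labelled by $\beta$. A coset of $\LL(\beta\cap\beta_l)$ in $C_l$ meets the exit in at most one coset of $\LL(\beta\cap\beta_l\cap\beta_{l+1})$, and similarly for the entrance. Hence $Q$ consists of exactly one coset of $\LL(\beta\cap\beta_l)$ in $C_l$ for each $l$ in some interval. If $\beta\subseteq\beta_l$ for one of these $l$, then that coset is all of $Q$, so $Q$ is the Cayley graph of $\LL(\beta)$. Otherwise $Q$ is isomorphic to a necklace over $\beta$. In both cases $K_\beta$ acts trivially on $Q$. This proves \eqref{compat}.

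Put $K=\bigcup_\alpha K_\alpha$. Properties (a) and (b) follow from \eqref{compat} and the symmetry of the construction.

We prove (c) by induction on $m$, the case $m=1$ being trivial. We may assume that the sets $\alpha_l$ are finite. Let $g_l$ be the image of $W_l$ in $\LL$, with indices taken modulo $m$. Suppose that for some $l$ we have
\begin{equation}\label{absorb}
g_l\in\LL(\alpha_{l-1}\cap\alpha_l)\,\LL(\alpha_l\cap\alpha_{l+1}).
\end{equation}
Choose $U\in F(\alpha_{l-1}\cap\alpha_l)$ and $V\in F(\alpha_l\cap\alpha_{l+1})$ with $UV\in W_lK$. Delete $W_l$, absorb $U$ into $W_{l-1}$ and $V$ into $W_{l+1}$, and apply the inductive hypothesis. Splitting off $U$ and $V$ again gives the required elements, with $\widetilde W_l=UV$.

Suppose that \eqref{absorb} fails for all $l$. Then $m\ge3$. Each $\alpha_l$ is a proper subset of $\alpha=\bigcup\alpha_l$, since otherwise \eqref{absorb} would hold for $l+1$. So the sets $\alpha_l$ and the elements $g_l$ define a necklace over $\alpha$. The word $W_1\cdots W_m$ moves the vertex $1$ of $C_1$ into $C_m$, which is disjoint from $C_1$. This contradicts $W_1\cdots W_m\in K\cap F(\alpha)=K_\alpha$.
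\end{proof}

\begin{lem}\label{rigid}
In Proposition \ref{acyclic}(c), assume that $3m\le\ell$ and that some of the $W_l$ are simple words, designated as \emph{rigid}. Then one can take $\widetilde W_l=W_l$ for all rigid $W_l$.
\end{lem}

\begin{proof}
We use induction on $m$ and then on the total length of the rigid words. By (a) and (b), a non-empty simple word does not lie in $K$. So we may assume that $m\ge2$ and, after a cyclic shift, that $W_1$ is rigid and begins with a letter $x$. (If all rigid words are empty, Proposition \ref{acyclic}(c) suffices.) Read $W_1\cdots W_m$ as a closed path based at $1$ in the Cayley graph of $\LL$, and let $e$ be its first edge.

Cut each rigid word containing $x$ into three factors, the middle one being $x$. Apply Proposition \ref{acyclic}(c) to the resulting product of at most $3m$ factors, using for each part of a rigid word the set of its own letters. We get a closed path in a tree, so its first edge is traversed again. Hence there is $l\ge2$ for which one of the following holds:
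\begin{itemize}
\item $W_l$ is rigid and its path contains $e$;
\item $W_l$ is not rigid, $x\in\alpha_l$, and $e$ lies in the coset of $\LL(\alpha_l)$ containing the path of $W_l$.
\end{itemize}

Suppose that $l<m$. In both cases we can write $W_l=W'W''$ with $W_1\cdots W_{l-1}W'\in K$, where $W',W''$ are rigid subwords in the first case and elements of $F(\alpha_l)$ in the second. This splits the relation into two relations with fewer than $m$ factors. Apply the inductive hypothesis to each and multiply the results.

Suppose that $l=m$. If $W_m$ is rigid, then its path is embedded and ends at $1$, so $e$ is its last edge. In both cases we may therefore delete $x$ from $W_1$ and replace $W_m$ by $W_mx$. This lowers the total length of the rigid words. Apply the inductive hypothesis and conjugate back by $x$.
\end{proof}

Now let $\mathcal M$ be a set of connected labelled graphs, called \emph{models}, such that every letter occurs in some model. Let $N$ be the quotient of $F$ by the normal closure of the labels of all closed paths in models.

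For a model $\Theta$, a vertex $\theta$ of $\Theta$ and $h\in N$, consider the set of elements $hW\in N$, where $W$ runs over the labels of paths in $\Theta$ starting at $\theta$. This set, together with $\Theta$, is called a \emph{cell}. Two cells \emph{meet} if they intersect as subsets of $N$. The \emph{graph of cells} $\X$ has the cells as vertices, two distinct cells being adjacent if they meet. It is connected.

\begin{defn}
Let $q_1,\dots,q_m$ be paths in models, possibly different ones. The sequence is \emph{liftable} if each $q_l$ can be replaced by a path with the same endpoints in the same model, so that the product of the new labels is trivial in $F$. We say that $\mathcal M$ satisfies $(L_p)$ if such a sequence is liftable whenever $m\le p$ and the concatenation of its labels is the label of a closed path in a model.
\end{defn}

Condition $(L_p)$ is a variant of the graphical $C(p+1)$ condition that allows pieces to contain cycles. For graphical $C(7)$ presentations, an analogue of part (b) below was proved by Gruber and Sisto \cite{GS}.

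\begin{prop}\label{sc}
There is a constant $\delta$ such that the following holds whenever $\mathcal M$ satisfies $(L_p)$ for some $p\ge6$.
\begin{enumerate}
\item[(a)] If $q_1,\dots,q_m$ are paths in models, $m\le p/2$, and the product of their labels is trivial in $N$, then the sequence is liftable.
\item[(b)] The graph $\X$ is $\delta$-hyperbolic.
\end{enumerate}
\end{prop}

\begin{proof}
We use pictures, the duals of van Kampen diagrams (see \cite{BP}). A picture is a disc containing disjoint inner discs and disjoint arcs labelled by letters, with ends on the boundary circles. The word read around each inner disc is the label of a specified closed path in a model. A word is trivial in $N$ if and only if it is read along the boundary of a picture. It is trivial in $F$ if and only if there is such a picture without inner discs.

Let $q_1,\dots,q_m$ be paths in models, with $m$ arbitrary, whose labels have trivial product in $N$. Among all replacements of these paths and all pictures for the resulting word, choose one with the fewest inner discs, and then with the fewest arcs. Contract each inner disc to an \emph{inner vertex}. Contract the part of the boundary carrying the label of $q_l$ to an \emph{outer vertex}. We obtain a plane graph bounded by a cycle of length $m$.

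By minimality, this graph is connected and there are no closed arcs. No arc bounds a region with one side, since such an arc corresponds to a backtrack in a path, which could be removed. Merge parallel edges, and call the result $\Gamma$. Apart from the trivial case where $m\le2$ and there are no inner vertices, every region of $\Gamma$ inside the disc has at least three sides.

An inner vertex $f$ that carries no loop has degree greater than $p$. Indeed, each edge at $f$ determines a subpath of the path attached to its other endpoint. Suitably oriented, these subpaths have labels whose concatenation is the word read around $f$. If there were at most $p$ of them, $(L_p)$ would allow us to replace them so that this word becomes trivial in $F$. The inner disc $f$ could then be removed, contrary to minimality.

Consider a connected plane graph bounded by a cycle of length $m$, with $V$ interior vertices and all regions having at least three sides. By Euler's formula it has at most $3V+2m-3$ edges. The degrees of the interior vertices therefore add up to at most $6V+2m-6$. If all these degrees exceed $p$, then
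\begin{equation}\label{euler}
(p-5)V\le2m-6.
\end{equation}
If some inner vertex of $\Gamma$ carried a loop, we could apply \eqref{euler}, with $m=1$, to the interior of an innermost such loop and get a contradiction. Hence \eqref{euler} holds for $\Gamma$. When $m\le p/2$ it forces $V=0$, which proves (a).

For (b), take a loop $z_1,\dots,z_m$ in $\X$ with $m\ge3$. Choose a point in each intersection $z_l\cap z_{l+1}$, and join consecutive points by paths $q_l$ in the corresponding models. The regions of the picture above are naturally labelled by elements of $N$. Each vertex of $\Gamma$ determines a cell containing the labels of all adjacent regions, the outer vertices giving the cells $z_l$. So the cells around any region of $\Gamma$ span a clique in $\X$.

Triangulating the regions, we fill the loop with $2V+m-2\le5m$ triangles, each of diameter at most $1$. This linear isoperimetric inequality implies that $\X$ is hyperbolic, with a constant that depends on neither $\mathcal M$ nor $p$ \cite[Theorem III.H.2.9]{BH}.
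\end{proof}

\section{Almost invariant measures on hyperbolic graphs}

The following lemma says that a measure on a hyperbolic graph either has a center or lies along a line. In the second case, automorphisms that almost preserve the measure behave like isometries of the line.

\begin{lem}\label{line}
For every $\delta$ there is $r\in\N$, and for every $\delta$ and $D\in\N$ there is $R\in\N$, such that the following holds. If $\nu$ is a probability measure on the vertices of a $\delta$-hyperbolic graph, then at least one of these statements is true.
\begin{enumerate}
\item[(a)] There is a vertex $o$ such that, with probability at least $10^{-4}$, all medians of three independent $\nu$-random vertices lie within $R$ of $o$.
\item[(b)] There are vertices $u_0,u_1,u_2,u_3$ on a geodesic, with $d(u_i,u_j)=|i-j|D$, having the following property. If $g,h$ are automorphisms with $\|g\nu-\nu\|\le1/800$ and $\|h\nu-\nu\|\le1/800$, then $[g^2,h^2]$ moves each $u_i$ by at most $r$.
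\end{enumerate}
\end{lem}

\begin{proof}
Put $L=3D+12\delta$ and $R=L+6\delta$, and assume that (a) fails. Then at every vertex, the probability that three random vertices have all their Gromov products at most $L$ is less than $10^{-4}$. We write $s\approx t$ if $|s-t|$ is bounded by a universal multiple of $\delta$.

\emph{Step 1: finding the segment.} Let $o$ minimize $\sum_a\nu(a)d(a,o)$. We claim that
\begin{equation}\label{cone}
\nu\{a\mid(a|b)_o>7\delta\}\le0.6\qquad\text{for every vertex }b.
\end{equation}
We may assume that $d(o,b)>7\delta$. Move $o$ a distance $6\delta$ towards $b$. This decreases the distance to each point of the set in \eqref{cone} by at least $4\delta$, and increases other distances by at most $6\delta$. The claim follows from the choice of $o$.

Let $U(b)=\{a\mid(a|b)_o>L\}$. There are $b_1,b_2$ with $\nu(U(b_1)\cup U(b_2))\ge0.99$. Otherwise, choosing three random vertices one at a time, we would find that their products at $o$ are all at most $L$ with probability greater than $10^{-4}$. By \eqref{cone}, each $U(b_i)$ has measure at least $0.39$, and $(b_1|b_2)_o\le8\delta$. Hence $(a|a')_o\le10\delta$ for $a\in U(b_1)$ and $a'\in U(b_2)$. In particular, these two sets are disjoint.

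Let $u_i$ be the vertex at distance $iD$ from $o$ on a geodesic from $o$ to $b_1$. For $a,a'$ as above, we have $d(a,u_i)\le d(a,o)-iD+2\delta$, and so $(a|a')_{u_i}\le11\delta$. Define
$$
f(z)=(\nu\otimes\nu)\{(a,a')\mid(a|a')_z\le11\delta\},\qquad Z=\{z\mid f(z)\ge0.2\}.
$$
Then $f(u_i)\ge2\cdot0.39^2>0.3$, and the set $Z$ is bounded.

\emph{Step 2: $Z$ lies along a geodesic.} Let $z_1,z_2,z_3\in Z$ have median $m$, and suppose that $d(m,z_i)>17\delta$ for all $i$. Put $A_i=\{a\mid(a|z_i)_m>4\delta\}$. If $(a|a')_{z_i}\le11\delta$, then one of $a,a'$ has product at most $12\delta$ with $m$ at $z_i$, and so belongs to $A_i$. Thus $\nu(A_i)\ge0.1$. For $a\in A_i$ and $a'\in A_j$ with $i\ne j$, hyperbolicity gives $(a|a')_m\le4\delta$. So three random vertices have all their products at $m$ at most $L$ with probability at least $10^{-3}$, a contradiction.

Hence a median of any three points of $Z$ is within $17\delta$ of one of them. Choose $e,e'\in Z$ at maximal distance. It follows that $(e|e')_z\approx0$ for all $z\in Z$. Therefore the function $\varphi(z)=d(e,z)$ satisfies
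$$
|\varphi(z)-\varphi(z')|\approx d(z,z')\qquad\text{for all }z,z'\in Z.
$$

\emph{Step 3: commutators.} Let $g,h$ be as in (b). A product of at most eight factors $g^{\pm1},h^{\pm1}$ moves $\nu$ by at most $0.01$. It thus changes $f$ by at most $0.02$, and maps each $u_i$ into $Z$.

There is an isometry $\bar g$ of $\mathbb R$ such that $\varphi(gz)\approx\bar g\varphi(z)$ for all $z\in Z\cap g^{-1}Z$. Indeed, choose $\bar g$ so that this holds at the two points of that set where $\varphi$ is extremal; the distances to these two points then determine the remaining values up to a universal multiple of $\delta$. Define $\bar h$ in the same way. Squares of isometries of $\mathbb R$ are translations, so they commute. Applying the eight factors of $[g^2,h^2]$ one at a time, we obtain
$$
\varphi([g^2,h^2]u_i)\approx[\bar g^2,\bar h^2]\varphi(u_i)=\varphi(u_i).
$$
So $d([g^2,h^2]u_i,u_i)\approx0$, as required.
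\end{proof}

\section{Constructing the group}

\begin{conv}\label{constants}
Let $\delta$ be given by Proposition \ref{sc} and $r$ by Lemma \ref{line}. Put $D=2r+4$, and let $R$ be given by Lemma \ref{line}. A constant is \emph{absolute} if it depends only on these four numbers. We will apply Proposition \ref{sc}(a) only to sequences whose length is bounded by an absolute constant, and we fix $p\ge6$ so large that all these lengths are at most $p/2$.
\end{conv}

Let $T=\langle s,t\rangle$ be the integer Heisenberg group. It is amenable, torsion-free, non-abelian and nilpotent of class $2$. Our alphabet is
$$
\Omega=\{x(n,i,\tau)\mid n\ge2,\ 1\le i\le n,\ \tau\in T\}.
$$
We call $n$ the \emph{level} and $i$ the \emph{type} of the letter $x(n,i,\tau)$. The group $T$ acts freely on $\Omega$ by left multiplication in the last coordinate. Let $\Omega_{n,i}$ be the set of letters of level $n$ whose type is \emph{not} $i$. Let $K$ and $\LL$ be given by Proposition \ref{acyclic} with $\ell=3p$.

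For all $n,n'\ge2$ with $|n-n'|=1$ and all $1\le i\le n'$, choose a word
\begin{equation}\label{rel}
x(n',i,s^{e_0})\prod_{k=0}^{p-1}x(n,1,s^{e_{kn+1}})\,x(n,2,s^{e_{kn+2}})\cdots x(n,n,s^{e_{kn+n}}).
\end{equation}
The exponents $e_j$ are powers of $2$, and no exponent is used twice in the whole collection of words. We use three kinds of models.
\begin{itemize}
\item \emph{Block models} are the Cayley graphs of the groups $\LL(\Omega_{n,i})$ with respect to $\Omega_{n,i}$.
\item \emph{Cycle models} are the cycles labelled by the $T$-translates of the words \eqref{rel}.
\item \emph{Edge models} are single edges, one for each letter.
\end{itemize}
The corresponding cells are called \emph{blocks}, \emph{cycles} and \emph{edges}.

The label of a cycle model is a simple word. Two distinct cycle models have at most one letter in common, since a non-zero difference of two powers of $2$ determines both of them.

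\begin{lem}\label{Lp}
This set of models satisfies $(L_p)$.
\end{lem}

\begin{proof}
Let $m\le p$, and suppose that the concatenation of the labels of $q_1,\dots,q_m$ is the label of a closed path $q$ in a model $\Theta$. If $\Theta$ is an edge model, this label is trivial in $F$.

Let $\Theta$ be a block model. A path $q_l$ lying in a cycle model or an edge model uses only letters of $\Theta$, so it does not cover a whole cycle. After reduction its label is simple, and we declare it rigid. For a path $q_l$ lying in a block model, let $\alpha_l$ be the alphabet of that model. Lemma \ref{rigid} now gives the required replacements.

Let $\Theta$ be a cycle model of length $pn+1$. Suppose that some $q_l$ lies in a cycle model and involves two different letters. Then that model is $\Theta$, and $q_l$ coincides with the corresponding subpath of $q$. Replacing $q_l$ by the reverse of the rest of $q$ makes the product of the labels trivial.

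In the remaining case, each of the $m$ subpaths of $q$ uses at most one letter, or uses only letters from one block model. By \eqref{rel}, it covers at most $n-1$ edges of $\Theta$. So $q$ misses an edge of $\Theta$, and its label is trivial in $F$.
\end{proof}

Let $N$ and $\X$ be the group and the graph of cells defined by these models. By Proposition \ref{sc}, $\X$ is $\delta$-hyperbolic. The group $T$ permutes the models, so it acts on $N$ by automorphisms. We define
$$
G=N\rtimes T,
$$
and we let $\chi\colon G\to T$ be the projection. The group $G$ acts on $N$ by $(h,\tau)\cdot u=h\,\tau(u)$, and hence on $\X$. An element $g$ takes a path with label $W$ to a path with label $\chi(g)W$, obtained by translating each letter.

Let $H_{n,i}$ be the image of $F(\Omega_{n,i})$ in $N$. It is locally finite and $T$-invariant. The blocks are the left cosets of these subgroups, which gives the following facts.
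\begin{enumerate}
\item[(B1)] The stabilizer of a block is conjugate to some $H_{n,i}\rtimes T$, so it is amenable.
\item[(B2)] Distinct blocks in the same $G$-orbit do not meet.
\item[(B3)] Every cell is covered by at most $2p+1$ blocks. Indeed, each of the $p$ factors in the product \eqref{rel} is covered by two blocks.
\end{enumerate}

A \emph{closed chain} is a cyclic sequence of cells in which consecutive cells meet; repetitions are allowed. Given a closed chain with at most $p/2$ terms, choose a point in each intersection of consecutive cells. By Proposition \ref{sc}(a), there is a closed path in the Cayley tree of $F$ with one subpath for each cell. Each subpath is labelled by a path in the model of that cell, and projects to a path in the cell joining the chosen points. We call this a \emph{lift} of the chain.

\begin{lem}\label{quad}
Divide a closed chain of at most $p/2$ cells into four consecutive non-empty parts. Then a cell of the first part meets a cell of the third, or a cell of the second part meets a cell of the fourth.
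\end{lem}

\begin{proof}
A lift is a quadrilateral in a tree, so two of its opposite sides intersect.
\end{proof}

\begin{cor}\label{conc}
Let $w$ be a measure of mass at most $1$ on the set of blocks. Suppose that the pairs of blocks that meet have $(w\otimes w)$-measure at least $\beta>0$. Then there is a set $C$ of blocks, containing at most one block from each $G$-orbit, with $w(C)\ge\beta^3/50$.
\end{cor}

\begin{proof}
By Lemma \ref{quad}, $\X$ has no induced cycle of length $4$. Apply Lemma \ref{clique} and (B2).
\end{proof}

Elements of $N$ may fix large subsets of $\X$. The next two results show that this phenomenon is invisible in $T$.

\begin{lem}\label{two}
If $g\in G$ fixes blocks $c,c'$ with $2\le d(c,c')\le3D+2$, then $\chi(g)=1$.
\end{lem}

\begin{proof}
Suppose that $\tau=\chi(g)\ne1$. Let $\alpha,\alpha'$ be the alphabets of $c,c'$, and let $c,z_1,\dots,z_d,c'$ be a geodesic in $\X$. Choose a path from some $u\in c$ to some $u'\in c'$ with label $W_1\cdots W_d$, where $W_l$ labels a path in the model of $z_l$.

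Let $\Sigma$ be the finite set consisting of the letters of the words $W_l$ and all letters of the cycle and edge models among those of $z_1,\dots,z_d$. Since $T$ is torsion-free and acts freely on $\Omega$, there is $k$ with $\tau^k\Sigma\cap\Sigma=\emptyset$. Put $V_l=\tau^kW_l$. The element $g^k$ fixes $c$ and $c'$, so
$$UV_1\cdots V_dU'=W_1\cdots W_d\quad\text{in }N$$
for some $U\in F(\alpha)$ and $U'\in F(\alpha')$. By Proposition \ref{sc}(a), after replacements we have
\begin{equation}\label{lifted}
\widetilde U\widetilde V_1\cdots\widetilde V_d\widetilde U'=\widetilde W_1\cdots\widetilde W_d\quad\text{in }F.
\end{equation}

Apply $\rho=\rho_\Sigma$ to \eqref{lifted}. Suppose first that $z_l$ is a block. Then $\widetilde W_l\in W_lK$ and $\widetilde V_l\in V_lK$, and all these words are written in the alphabet of $z_l$. Since $\rho(K)\subseteq K$, we have $\rho(\widetilde W_l)=W_l$ and $\rho(\widetilde V_l)=\rho(V_l)=1$ in $N$. If $z_l$ is a cycle or an edge, then the letters of $\widetilde W_l$ lie in $\Sigma$ and those of $\widetilde V_l$ lie in $\tau^k\Sigma$, so the same equalities hold.

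Thus $u^{-1}u'=W_1\cdots W_d=\rho(\widetilde U)\rho(\widetilde U')$ in $N$, with $\rho(\widetilde U)\in F(\alpha)$ and $\rho(\widetilde U')\in F(\alpha')$. The point $u\rho(\widetilde U)$ therefore lies in both $c$ and $c'$. This contradicts $d(c,c')\ge2$.
\end{proof}

\begin{prop}\label{few}
There is $M\in\N$ with the following property. Let $u_0,\dots,u_3$ be vertices of $\X$ with $d(u_i,u_j)=|i-j|D$, and let $E\subseteq G$ be a set of elements that move each $u_i$ by at most $r$. Then $|\chi(E)|\le M$.
\end{prop}

\begin{proof}
We may assume that $E$ is finite and non-empty and that $\chi$ is injective on $E$. Let $\gamma$ be a geodesic from $u_0$ to $u_1$. For $g,g'\in E$, form a closed chain from the following four parts: $g\gamma$; a path from $gu_1$ to $g'u_1$ staying within $r$ of $u_1$; the reverse of $g'\gamma$; a path from $g'u_0$ to $gu_0$ staying within $r$ of $u_0$. The second and fourth parts can be taken of length at most $2r$, and their cells do not meet because $D=2r+4$. By Lemma \ref{quad}, a cell of $g\gamma$ meets a cell of $g'\gamma$.

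Cover the cells of $\gamma$ by a set $\mathcal P$ of at most $B=(2p+1)(D+1)$ blocks, each of which meets a cell of $\gamma$. Let $w$ be the distribution of $gc$, where $g\in E$ and $c\in\mathcal P$ are independent and uniform. Two independent $w$-random blocks meet with probability at least $B^{-2}$. Corollary \ref{conc} gives a set $C$ with $w(C)\ge\theta$, where $\theta=B^{-6}/50$.

So there are $c\in\mathcal P$ and a subset $E'\subseteq E$ with $|E'|\ge\theta|E|$ such that $gc\in C$ for all $g\in E'$. These blocks $gc$ lie in one orbit, so they are all equal.

Repeat the argument with $E'$ and a geodesic from $u_2$ to $u_3$. We obtain a block $c'$ and a subset $E''\subseteq E'$ with $|E''|\ge\theta^2|E|$, on which both $gc$ and $gc'$ are constant. We have $2\le D-2\le d(c,c')\le3D+2$. By Lemma \ref{two}, $\chi$ is constant on $E''$, so $|E''|=1$. Hence $|E|\le\theta^{-2}$.
\end{proof}

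\begin{lem}\label{ah}
The group $G$ is acylindrically hyperbolic.
\end{lem}

\begin{proof}
Take letters $x,x'$ of levels $2$ and $4$. No model contains both of them. Let $e_j$, $j\in\mathbb Z$, be the consecutive edges of the path in $N$ that passes through $1$ and has label $\cdots xx'xx'\cdots$. The element $a=xx'$ takes $e_j$ to $e_{j+2}$.

Let $i<j$, with $j-i$ bounded by an absolute constant. Form a closed chain from the edges $e_i,\dots,e_j$ and a geodesic in $\X$ from $e_j$ to $e_i$, and choose the points so that the first part runs along all of these edges. In a lift, this part is a reduced path of length $j-i+1$, and it is covered by the subpaths coming from the geodesic. Each of these subpaths contains at most one of its edges, since no model contains both $x$ and $x'$. Hence $d(e_i,e_j)=j-i$. So $(e_j)$ is a local geodesic on a scale that we may take large compared with $\delta$. It is therefore a quasi-geodesic with absolute constants \cite[Theorem III.H.1.13]{BH}, and $a$ is loxodromic.

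We check that $a$ is WPD. Suppose that an element moves the endpoints of a sufficiently long segment of $(e_j)$ by at most a given amount. After composition with one of boundedly many powers of $a$, it moves the middle part of that segment by at most an absolute constant $K_0\in\N$. So it suffices to show that only finitely many $g$ move both $e_0$ and $e_m$ by at most $K_0$, where $m=2K_0+6$.

For such $g$, form a closed chain from $e_0,\dots,e_m$, a geodesic from $e_m$ to $ge_m$, the edges $ge_m,\dots,ge_0$, and a geodesic from $ge_0$ to $e_0$. In a lift, the edge corresponding to $e_{K_0+3}$ is traversed a second time. The cells of the two geodesics do not meet $e_{K_0+3}$, so $ge_j=e_{K_0+3}$ for some $0\le j\le m$. Since $T$ acts freely on letters, this equality determines $\chi(g)$, and then leaves at most two choices for $g$.

Finally, $G$ maps onto $T$, so it is not virtually cyclic. Theorem \ref{wpd} applies.
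\end{proof}

\section{Proofs of the main results}

The F\o lner bound holds for more than generating sets. For example, the next proposition applies, with a single constant, to all finite index subgroups of $G$.

\begin{prop}\label{expand}
There is $\e>0$ with the following property. Let $Y\subseteq G$ be a finite symmetric set containing $1$, such that $\langle Y\rangle$ is non-amenable and $\chi(\langle Y\rangle)$ is non-abelian. Then $|YA|\ge(1+\e)|A|$ for every finite set $A\subseteq G$.
\end{prop}

\begin{proof}
Let $\mu$ be the uniform probability measure on a non-empty finite set $A$, and let $\eta=\df(\mu)=|YA|/|A|-1$. We must bound $\eta$ from below independently of $Y$ and $A$. Fix a vertex $z_0$ of $\X$, and let $\nu$ be the image of $\mu$ under $g\mapsto gz_0$. By Lemma \ref{defect}, $\|y\nu-\nu\|\le\eta$ for all $y\in Y$. We consider the two cases of Lemma \ref{line}.

Suppose first that $\nu$ satisfies Lemma \ref{line}(b). Choose $y,y'\in Y$ whose images in $T$ do not commute, and let $M$ be as in Proposition \ref{few}. Assume that $\eta\le1/(800(M+1))$. Then each of the elements $[y^{2j},y'^2]$, $1\le j\le M+1$, moves every $u_i$ by at most $r$. Their images in $T$ are the elements $[\chi(y),\chi(y')]^{4j}$, which are pairwise distinct. This contradicts Proposition \ref{few}. So $\eta>1/(800(M+1))$ in this case.

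Suppose now that $\nu$ satisfies Lemma \ref{line}(a), with center $o$. The diagonal actions of $G$ on $G^3$ and $G^6$ are free. Hence the following choices can be made equivariantly, by making them on orbit representatives.
\begin{itemize}
\item For $\xi=(g_1,g_2,g_3)\in G^3$, choose a median $m(\xi)$ of $g_1z_0,g_2z_0,g_3z_0$.
\item If $d(m(\xi),m(\xi'))\le2R$, choose a geodesic $\gamma(\xi,\xi')$ from $m(\xi)$ to $m(\xi')$. Choose also a set $\mathcal P(\xi,\xi')$ of at most $B=(2p+1)(2R+1)$ blocks that covers its cells.
\end{itemize}
For all other pairs put $\mathcal P(\xi,\xi')=\emptyset$. Let $\Psi(\xi,\xi')$ be the measure giving mass $1/B$ to each block in $\mathcal P(\xi,\xi')$, and let $w=\Psi(\mu^{\otimes6})$. By Lemma \ref{defect}(a) and (b),
\begin{equation}\label{upper}
\df(w)\le(1+\eta)^6-1.
\end{equation}

Let $\xi_1,\dots,\xi_4$ be independent, each with distribution $\mu^{\otimes3}$. With probability at least $10^{-16}$, all four vertices $m(\xi_i)$ lie within $R$ of $o$. In this event the four geodesics $\gamma(\xi_i,\xi_{i+1})$, with indices modulo $4$, are defined and form a closed chain of at most $4(2R+1)$ cells. By Lemma \ref{quad}, at least one of the following holds:
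\begin{itemize}
\item a block of $\mathcal P(\xi_1,\xi_2)$ meets a block of $\mathcal P(\xi_3,\xi_4)$;
\item a block of $\mathcal P(\xi_2,\xi_3)$ meets a block of $\mathcal P(\xi_4,\xi_1)$.
\end{itemize}
By symmetry these two events have the same probability, which is thus at least $10^{-16}/2$. It follows that the pairs of blocks that meet have $(w\otimes w)$-measure at least $\beta=10^{-16}/(2B^2)$.

Corollary \ref{conc} gives a set $C$ of blocks that meets each $G$-orbit at most once and has $w(C)\ge\beta^3/50$. Since $\langle Y\rangle$ is non-amenable, (B1) shows that all its orbits on blocks are infinite. Lemma \ref{defect}(c) and \eqref{upper} now give
$$
(1+\eta)^6-1\ge\beta^3/50 .
$$
In both cases we have a positive lower bound for $\eta$ that depends on neither $Y$ nor $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ah}, $G$ is acylindrically hyperbolic. In particular, it is non-amenable.

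(a) Let $X$ be a finite generating set of $G$, and put $Y=X^{\pm1}\cup\{1\}$. Given a non-empty finite set $A\subseteq G$, let $A_0=A\setminus\partial_XA$. Then $YA_0^{-1}\subseteq A^{-1}$, so $|A|\ge(1+\e)|A_0|$ by Proposition \ref{expand}. Therefore $|\partial_XA|\ge c|A|$, where $c=\e/(1+\e)$.

(b) The relators \eqref{rel} and their translates express every letter of level $n\pm1$ in terms of letters of level $n$. So the letters of any one level generate $N$, and
$$
X_n=\{s,t\}\cup\{x(n,i,1)\mid1\le i\le n\}
$$
generates $G$. The amenable subgroup $G_i=H_{n,i}\rtimes T$ contains all the listed elements of $X_n$, except possibly $x(n,i,1)$.

Fix $\eta>0$. Choose finitely supported non-negative unit vectors $v_i\in\ell^2(G_i)$ such that $\|\lambda(x)v_i-v_i\|\le\eta$ for all $x\in X_n\cap G_i$. We replace each $v_i$ by a right translate, which does not affect these inequalities. Since $G$ is infinite, we can arrange in this way that the sets $(X_n\cup\{1\})\operatorname{supp}v_i$ are pairwise disjoint.

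Then $v=n^{-1/2}\sum_iv_i$ is a unit vector. For each $x\in X_n$, all but at most one of the summands are moved by at most $\eta$. The remaining one is moved by at most $\sqrt2$, because it is non-negative. Hence
$$
\|\lambda(x)v-v\|^2=\frac1n\sum_{i=1}^n\|\lambda(x)v_i-v_i\|^2\le\frac2n+\eta^2 .
$$
Letting $\eta\to0$, we get $\kappa(G,X_n)\le\sqrt{2/n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $n>kr$. Any $k$ words of length at most $r$ in $X_n^{\pm1}$ all omit some generator $x(n,i,1)$. They therefore lie in the amenable subgroup $H_{n,i}\rtimes T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\mu$ be a symmetric probability measure on $X_n^{\pm1}$. For every unit vector $v$,
$$
\langle\lambda(\mu)v,v\rangle=1-\frac12\sum_x\mu(x)\|\lambda(x)v-v\|^2 .
$$
So $\|\lambda(\mu)\|\ge1-\frac12\kappa(G,X_n)^2\ge1-1/n$, and it suffices to take $n$ large.
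\end{proof}

\end{document}
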